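\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\la}{\langle}
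\newcommand{\ra}{\rangle}
\newcommand{\hX}{\widehat X}
\newcommand{\bX}{\overline X}
\newcommand{\tg}{\widetilde g}
\DeclareMathOperator{\supp}{supp}

\title{Uniqueness in law for measure-valued polynomial diffusions with quadratic covariance and vanishing branching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove well-posedness of the martingale problem for two classes of measure-valued polynomial diffusions with quadratic covariance, on an arbitrary compact type space and with an arbitrary Feller motion. In the first class the branching rate depends on the state and may vanish on open sets of types. It contains the superprocesses whose branching rate is the population convolved with a non-negative, positive definite kernel of finite range, and weighted resampling in a random environment. In the second class the affine part of the branching is strictly positive and the continuous quadratic part is arbitrary. The proof uses neither moment determinacy nor a dual process. We observe two solutions through a Poisson sample of randomized intensity, and show that in the limit of large samples their evolution creates no information that tells them apart.
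\end{abstract}

\textbf{Keywords:} measure-valued processes; polynomial diffusions; martingale problem; uniqueness in law; interactive branching; Poisson sampling

\textbf{AMS MSC 2020:} 60J68, 60G57

\tableofcontents

\section{Introduction}

We study uniqueness in law for the measure-valued polynomial diffusions of Cuchiero, Guida, di Persio and Svaluto-Ferro \cite{CGDS}. The processes considered here take values in the finite measures on a compact space $E$. For a test function $g$, the process $\la g,X\ra$ has an affine drift, and its quadratic variation grows at the rate
\[
\int g(x)^2\Big(\alpha(x)+\int\pi(x,y)X_t(dy)\Big)X_t(dx)+\iint\beta(x,y)g(x)g(y)X_t(dx)X_t(dy).
\]
Thus $X$ is a superprocess whose branching rate depends on the population through $\pi$, and whose noise is correlated across types through $\beta$.

Existence and a formula for the moments are established in \cite{CGDS}. Well-posedness is obtained there in the affine case $\pi=\beta=0$, by means of exponential moments \cite[Theorem 5.15]{CGDS}. This argument, which goes back to \cite{FL}, cannot reach the quadratic case. Already when $E$ is a point the class contains geometric Brownian motion, whose marginals are not determined by their moments. Nor is uniqueness a formal consequence of the polynomial property, since it fails for polynomial processes with jumps \cite{KK}. For probability measure-valued processes the state space is compact and the moments suffice \cite{CLS}.

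The question is also a case of an older one, uniqueness for superprocesses with state-dependent branching rate; see \cite[Chapter V]{P02}. On finite and countable type spaces it has been treated by perturbation methods \cite{ABBP,BP}. Rates that vanish with the mass of a catalyst are handled in finite dimensions in \cite{DP,Kl}; see \cite{XX} for pathwise uniqueness. On a continuum of types, \cite{DM} treats perturbations of Fleming--Viot operators and \cite{P95} treats rates that depend on the past in a regular way. Duality covers superprocesses in a random environment \cite{M96} and mutually catalytic branching \cite{M98}. Scalar equations on the line with density-dependent branching are studied in \cite{JXY,LXY}. We know of no published result that covers a non-local, state-dependent and vanishing branching rate on a continuum of types.

Our results, stated precisely in Theorem~\ref{main}, are the following.
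\begin{itemize}
\item We prove well-posedness for \emph{vanishing branching rates} when $\pi$ is symmetric and $\pi+\beta$ is positive semidefinite. We assume that $\alpha(x)+\pi(x,x)>0$ and that the covariance at each state has no null vector. The function $\alpha$ may be zero, and $\pi$ may have finite range and be discontinuous on the diagonal.
\item In particular, the martingale problem is well-posed whenever $\pi$ and $\beta$ are continuous positive semidefinite kernels and $\alpha(x)+\pi(x,x)>0$; see Corollary~\ref{cor:psd}.
\item If $\alpha>0$, we prove well-posedness for \emph{all} admissible continuous kernels $\pi$ and $\beta$, with no symmetry, sign or size condition beyond those needed for existence.
\item The spatial motion is an arbitrary Feller process. The kernels need no regularity with respect to it.
\end{itemize}

This falls short of the whole class of \cite{CGDS}. Non-symmetric vanishing rates, degenerate covariances, unbounded kernels and the transport terms $A_i\otimes A_i$ of \cite[Theorem 5.9]{CGDS} are not covered; see Remark~\ref{rem:open}.

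The idea of the proof is statistical. Given two solutions, draw a measure from the sum of their laws at time $t$ and observe a Poisson sample of it with intensity of order $\lambda$. We estimate how fast the information in the sample about which solution was used can grow. Deaths of sample points destroy information. Births create it, because their rate depends on the hidden measure. Both effects are of the same order, and the work consists in showing that the first one wins. Two devices are needed. Averaging over a finite-dimensional family of sampling intensities evaluates all pair interactions exactly. In the case $\alpha>0$, a more precise observation of finitely many linear statistics makes the births uninformative.

Several ingredients are classical. Poisson sampling turns superprocesses into branching particle systems \cite{D93,KR}. The identity \eqref{eq:robbins} is Robbins' empirical Bayes formula \cite{Rob}. Regularizing two solutions and estimating a convex functional of them follows DiPerna and Lions \cite{DL} and its versions for Fokker--Planck equations \cite{BRS,T}. The localization is that of \cite{SV}.

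Section~\ref{sec:op} introduces the operators and states the main result. Section~\ref{sec:sample} collects the properties of Poisson samples, and Section~\ref{sec:evo} derives the basic inequality. Section~\ref{sec:uni} contains the proof of uniqueness and Section~\ref{sec:ex} gives examples. Two technical lemmas are proved in the appendices.

\subsection{Notation and basic definitions}

Throughout, $E$ is a compact metric space. A locally compact Polish space is included by passing to its one-point compactification.
\begin{itemize}
\item $M_+(E)$ is the space of finite non-negative measures with the weak topology. We write $\la g,\mu\ra=\int g\,d\mu$, and $\|\cdot\|$ is the supremum norm. A signed measure has Jordan decomposition $\nu=\nu^+-\nu^-$, and $|\nu|=\nu^++\nu^-$.
\item For a bounded Borel function $k$ on $E^2$ we set
\[
k\nu(x)=\int k(x,y)\nu(dy),\qquad k[\nu]=\iint k(x,y)\nu(dx)\nu(dy).
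\]
A symmetric $k$ is \emph{positive semidefinite} if $k[\nu]\ge0$ for all signed measures $\nu$.
\item Given a space $D\subseteq C(E)$, a \emph{cylindrical function} is a map of the form $F(\mu)=\phi(\la g_1,\mu\ra,\dots,\la g_d,\mu\ra)$ with $\phi$ smooth and $g_i\in D$. Its derivative in the direction $\delta_x$ is denoted by $\partial_xF$.
\item We use the convention $0/0=0$.
\end{itemize}

\section{Polynomial operators and the main result}\label{sec:op}

\begin{definition}\label{def:adm}
The parameters $(b,B_1,\alpha,\pi,\beta)$ are \emph{admissible} if the following holds.
\begin{enumerate}
\item $b\in M_+(E)$, and $\alpha\in C(E)$ is non-negative.
\item $B_1$ generates a strongly continuous positive semigroup on $C(E)$, and its domain $D$ contains the constants.
\item $\pi\colon E^2\to\R_+$ is bounded, lower semicontinuous, and continuous off the diagonal. The function $\beta\colon E^2\to\R$ is symmetric, and
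\[
\kappa(x,y):=\beta(x,y)+\tfrac12\big(\pi(x,y)+\pi(y,x)\big)
\]
is continuous.
\item $\la(\pi\mu)w^2,\mu\ra+\beta[w\mu]\ge0$ for all $\mu\in M_+(E)$ and $w\in C(E)$.
\end{enumerate}
\end{definition}

The branching rate and the covariance at the state $\mu$ are
\[
\gamma_\mu=\alpha+\pi\mu,\qquad \mathsf C_\mu w=\gamma_\mu w+\beta(w\mu),\qquad \Gamma_\mu(v,w)=\la v\,\mathsf C_\mu w,\mu\ra .
\]
On cylindrical functions we define
\begin{equation}\label{eq:L}
\begin{split}
LF(\mu)={}&\la\partial F(\mu),b\ra+\la B_1\partial F(\mu),\mu\ra+\frac12\int\gamma_\mu(x)\partial_x\partial_xF(\mu)\,\mu(dx)\\
&+\frac12\iint\beta(x,y)\partial_x\partial_yF(\mu)\,\mu(dx)\mu(dy).
\end{split}
\end{equation}
A \emph{solution} to the martingale problem for $L$ is a continuous $M_+(E)$-valued process $(X_t)_{t\geq0}$ such that $F(X_t)-\int_0^tLF(X_s)ds$ is a local martingale for every cylindrical $F$. Replacing $D$ by a core that contains the constants does not change the set of solutions.

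\begin{remark}\label{rem:source}
In the notation of \cite{CGDS}, $Q_1=\alpha\operatorname{diag}$ and $Q_2$ has a $(\beta,\pi)$-representation. There $\pi$ is normalized to vanish on the diagonal. Since $L$ depends on the diagonal values only through $\pi(x,x)+\beta(x,x)$, we are free to take a lower semicontinuous version instead. Every operator in the characterization \cite[Theorem 5.11]{CGDS} therefore has admissible parameters, with $B_1$ bounded. By \cite[Theorem 5.9]{CGDS}, for admissible parameters a solution exists from every initial state.
\end{remark}

If $\pi$ is symmetric, then
\begin{equation}\label{eq:split}
\Gamma_\mu(w,w)=\la\alpha w^2,\mu\ra+\frac12\iint\pi(x,y)\big(w(x)-w(y)\big)^2\mu(dx)\mu(dy)+\kappa[w\mu].
\end{equation}
For positive semidefinite $\kappa$, the three terms describe branching, resampling with type-dependent rate, and a random environment.

\begin{theorem}\label{main}
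Let the parameters be admissible, and suppose that one of the following conditions holds.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\pi$ is symmetric, $\kappa$ is positive semidefinite, $\alpha(x)+\pi(x,x)>0$ for all $x\in E$, and $\Gamma_\mu(w,w)>0$ for all $\mu\in M_+(E)$ and $w\in C(E)$ with $\la w^2,\mu\ra>0$.
\item\label{B} $\pi$ is continuous and $\alpha(x)>0$ for all $x\in E$.
\end{enumerate}
Then the martingale problem for $L$ is well-posed.
\end{theorem}

Condition \ref{A} gives no uniform lower bound on the covariance. If $\alpha=0$, then $\gamma_\mu$ vanishes at every type that is not linked by $\pi$ to the support of $\mu$.

\section{Poisson samples of a random measure}\label{sec:sample}

\subsection{Killed solutions}

Let $\psi$ be a cylindrical function such that $\Ucal=\{\psi>0\}$ is contained in $\{\mu:\mu(E)\le R\}$ for some $R$. Such sets form a base of the topology. Fix $\varepsilon>0$ and put $V=\varepsilon\psi^{-2}$ on $\Ucal$. For a solution with exit time $\tau=\inf\{t:X_t\notin\Ucal\}$, its \emph{killed laws} are the measures $p_t$ on $\Ucal$ given by
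\[
p_t(F)=\mathrm E\Big[F(X_t)\,e^{-\int_0^tV(X_s)ds}\,1_{\{t<\tau\}}\Big].
\]

\begin{lemma}\label{lem:loc}
\begin{enumerate}
\item We have $\int_0^\infty p_t(V)dt\le1$. Let $F_t(\mu)=\phi(\la g_{1,t},\mu\ra,\dots,\la g_{d,t},\mu\ra)$, where each $t\mapsto g_{i,t}\in D$ is continuously differentiable in $C(E)$ and continuous in the graph norm. Then
\[
p_t(F_t)-p_s(F_s)=\int_s^tp_v(\partial_vF_v+LF_v-VF_v)\,dv .
\]
\item Suppose that every point of $M_+(E)$ lies in a set $\Ucal$ with the following property: for every $\varepsilon>0$, any two solutions with the same initial law have the same killed laws. Then uniqueness in law holds.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:loc}. From now on we fix two solutions with the same initial law, their killed laws $p_t$ and $q_t$, and $T>0$. We set
\[
m_t=p_t+q_t,\qquad h_t=\frac{d(p_t-q_t)}{dm_t}\in[-1,1].
\]
All densities and disintegrations are taken jointly measurable in $t$. Our aim is to show that $m_T(h_T^2)=0$ for a suitable choice of $\Ucal$.

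\subsection{The observation}

Fix $\rho_0\in D$, $g=(g_1,\dots,g_d)\in D^d$, $M\ge0$ and a probability density $\omega\in C_c^\infty(\R^d)$. For $\xi\in\R^d$ put $\rho=\rho_0+\xi\cdot g$. We assume that $\rho$ is bounded above and away from zero, uniformly for $\xi\in\supp\omega$. Let $\lambda\ge3$ and $\tg=\sqrt{M\lambda}\,g$.

Given a measure $\mu$, the \emph{observation} is the pair $(\Pi,z)$. Here $\Pi$ is a Poisson process on $E$ with intensity $\lambda\rho\mu$, and
\[
z=\la\tg,\mu\ra+N
\]
for an independent standard normal vector $N$ in $\R^d$. If $M=0$, then $z$ plays no role. We write $\mathrm E_\mu$ for the expectation over the observation.

Let $\E_{t,\xi}$ be the integral with respect to the finite measure under which a state $X$ is distributed according to $m_t$ and $(\Pi,z)$ is an observation of $X$. Let
\[
\E=\int_0^T\!\!\int\E_{t,\xi}\;\omega(\xi)\,d\xi\,dt,\qquad \Ocal=\sigma(t,\xi,\Pi,z).
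\]
The $L^p$-norm of $\E$ is denoted by $\|\cdot\|_p$, and for a random function $w$ on $E$ we put $\|w\|_*^2=\E\la w^2,X\ra$. With $h=h_t(X)$, define
\[
f=\E[h\,|\,\Ocal],\qquad r=h-f,\qquad \bX=\E[X\,|\,\Ocal],\qquad \hX=\frac{\Pi}{\lambda\rho}.
\]
For a function $\varphi$ of the observation let $\nabla_x\varphi=\varphi(\Pi+\delta_x,z)-\varphi(\Pi,z)$. We also set
\[
u(x)=\lambda\nabla_xf,\qquad \nu=\lambda\,\E[rX\,|\,\Ocal],\qquad \zeta=\la g,\nu\ra,\qquad \Vcal=r^2 .
\]
When $\nabla_x$ or $\partial_z$ acts on $r$ or $\Vcal$, the variable $X$ is held fixed.

Fix a Borel partition $E_1,\dots,E_n$ of $E$, and let
\[
\ell=\frac{\log\lambda}{\lambda},\qquad \Fcal=\ell\,\|u\|_*^2,\qquad \Dcal=\sum_{j=1}^n\E\Big[(X(E_j)+\ell)\int_{E_j}u^2\,dX\Big].
\]

\emph{Constants.} The letters $c,C$ denote positive constants that depend only on the parameters of $L$, on $R$, on the partition and on the bounds for $\rho$. The letter $C_1$ may in addition depend on $\rho_0$, $g$, $\omega$ and the finite rank kernels chosen below, but not on $M$ or $\lambda$. The symbol $o(1)$ refers to $\lambda\to\infty$ with everything else fixed.

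\subsection{Posterior identities}

Mecke's formula \cite[Theorems 4.1 and 4.4]{LP} states that
\begin{equation}\label{eq:mecke}
\E\int G(x,\Pi+\delta_x)\,X(dx)=\E\int G(x,\Pi)\,\hX(dx),
\end{equation}
where $G$ may also depend on $(t,\xi,X,z)$. The analogous formula holds for two added points. As $\E[r|\Ocal]=0$, it follows that for bounded $G$ \emph{not depending on $X$},
\begin{equation}\label{eq:orth}
\begin{split}
\E\int G(x,\Pi)\,r(\Pi+\delta_x)\,X(dx)&=0,\\
\E\iint G(x,y,\Pi)\,r(\Pi+\delta_x+\delta_y)\,X(dx)X(dy)&=0 .
\end{split}
\end{equation}
Since $r(\Pi+\delta_x)=r-u(x)/\lambda$, the first identity gives
\begin{equation}\label{eq:robbins}
\nu=u\,\bX .
\end{equation}
Moreover $\nabla_x\Vcal=-2r(\Pi+\delta_x)u(x)/\lambda-u(x)^2/\lambda^2$, so that for $G$ as in \eqref{eq:orth}
\begin{equation}\label{eq:onepoint}
\lambda^2\,\E\int G(x,\Pi)\,\nabla_x\Vcal\,X(dx)=-\E\int G(x,\Pi)\,u(x)^2X(dx).
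\end{equation}

By Bayes' formula, given $\Pi=\delta_{x_1}+\dots+\delta_{x_k}$ and $z$, the law of $X$ is proportional to
\[
\exp\Big(-\lambda\la\rho,\mu\ra-\tfrac12|z-\la\tg,\mu\ra|^2\Big)\,Q_t(x_1,\dots,x_k;d\mu),
\]
where $Q_t$ is a disintegration of $m_t(d\mu)\mu(dx_1)\cdots\mu(dx_k)$. Since the masses are at most $R$, this gives a version of $f$ that is smooth in $(z,\xi)$ with bounded derivatives, and
\begin{equation}\label{eq:deriv}
\partial_\xi f=-\zeta,\qquad \partial_zf=\sqrt{M/\lambda}\;\zeta=-\E[rN\,|\,\Ocal].
\end{equation}

\begin{lemma}\label{lem:conc}
\begin{enumerate}
\item For all $t$ and $\xi$, $\E_{t,\xi}[r^2]\to0$ as $\lambda\to\infty$. Consequently $\E[Vr^2]$, $\|r\|_p$, $\|rN\|_p$ and $\|\partial_zf\|_p$ are $o(1)$ for every $p<\infty$.
\item Outside an event of measure $O(\lambda^{-20})$, for each $j$ the numbers $X(E_j)+\ell$, $\hX(E_j)+\ell$ and $\bX(E_j)+\ell$ differ by at most a factor $C$.
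\item For bounded Borel functions $w$ on $E$ and $k$ on $E^2$, and $1\le p<\infty$,
\[
\E|\la w,\hX-X\ra|^p+\E\big\la|k(\hX-X)|^p,\hX\big\ra=O(\lambda^{-p/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For bounded continuous $H$, the function $H(\hX)$ is $\Ocal$-measurable. Hence in $L^2(\E_{t,\xi})$ the norm of $r$ is at most that of $h-H(X)$ plus that of $H(X)-H(\hX)$. The latter tends to zero since $\hX\to X$ in probability, and the former can be made arbitrarily small. The other claims follow from $|r|\le2$, $\E[V]\le2$ and \eqref{eq:deriv}.

(ii): For a Poisson variable $Y$ with mean $y$, Chernoff's bound shows that each of the events $Y>8(y+30\log\lambda)$ and $y>8(Y+30\log\lambda)$ has probability at most $\lambda^{-30}$. Applied to $\Pi(E_j)$ given $X$, this compares $X$ with $\hX$. By Markov's inequality, outside an event of measure $O(\lambda^{-28})$ the conditional probability given $\Ocal$ that this comparison fails is at most $\lambda^{-2}$. Taking conditional expectations there compares $\bX$ with $\hX$.

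(iii): Given $X$, the variable $\la w,\hX-X\ra$ is centered and its cumulant of order $j$ is $O(\lambda^{1-j})$. This gives the first bound. The second follows from it by \eqref{eq:mecke}, since adding a point changes $\hX$ by a mass $O(\lambda^{-1})$.
\end{proof}

Whenever we use (ii), the integrand is bounded by $C\lambda^3(1+\hX(E))$. As $\hX(E)$ has bounded moments, the exceptional event then contributes $o(1)$.

\subsection{Pair terms}

For a bounded kernel $k$, possibly depending on $\xi$, define
\[
\Xi(k)=\lambda^2\,\E\iint k(x,y)\,\nabla_x\nabla_y\Vcal\;X(dx)X(dy).
\]
This depends only on the symmetric part of $k$. The first part of the next lemma is the reason for randomizing the intensity.

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item If $k^0(x,y)=\sum_{i,j}k_{ij}g_i(x)g_j(y)$ with constants $k_{ij}$, then $\Xi(k^0)=2\,\E\,k^0[\nu]+o(1)$.
\item If $|k|\le\delta$, then $|\Xi(k)|\le C\delta\,\Dcal+o(1)$ and $\E|k[\nu]|\le C\delta\,\Dcal$.
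\item If $M=0$, then $\liminf_{\lambda\to\infty}\Fcal=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Fix $t$, and indicate the dependence of $f$ on $\xi$ by a subscript. Put $S(\eta,\xi)=\E_{t,\eta}[(h-f_\xi)^2]$ and $e(\eta)=S(\eta,\eta)$. The intensity is affine in $\eta$. Differentiating the series that defines a Poisson expectation therefore gives
\[
\partial_{\eta_i}\partial_{\eta_j}S(\eta,\xi)\big|_{\eta=\xi}=\lambda^2\,\E_{t,\xi}\iint g_i(x)g_j(y)\nabla_x\nabla_y\Vcal\;X(dx)X(dy).
\]
On the other hand $S(\eta,\xi)=e(\eta)+\E_{t,\eta}[(f_\eta-f_\xi)^2]$. By \eqref{eq:deriv} the same derivative thus equals $\partial_i\partial_je(\xi)+2\E_{t,\xi}[\zeta_i\zeta_j]$. Integrate against $\omega(\xi)d\xi\,dt$ and move the two derivatives from $e$ onto $\omega$. The resulting term is $o(1)$ by Lemma~\ref{lem:conc}(i) and dominated convergence.

(ii): Write $f_0,f_x,f_y,f_{xy}$ for the values of $f$ after adding none, one or both of the points $x,y$. By \eqref{eq:orth} we may replace $\nabla_x\nabla_y\Vcal$ by
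\[
(f_{xy}-f_0)^2-(f_{xy}-f_x)^2-(f_{xy}-f_y)^2 .
\]
Let $s=\lambda(f_{xy}-f_y)$ and $s'=\lambda(f_{xy}-f_x)$. Since $s+u(y)=s'+u(x)$, the last display equals $\lambda^{-2}\big(u(x)u(y)+su(y)+s'u(x)-ss'\big)$. For every $\vartheta>0$ its modulus is at most
\[
\lambda^{-2}\Big(\vartheta\big(u(x)^2+s^2\big)+\vartheta^{-1}\big(u(y)^2+s'^2\big)\Big).
\]
On $E_i\times E_j$ take $\vartheta=(X(E_i)+\ell)/(X(E_j)+\ell)$. By \eqref{eq:mecke} in the variable $y$,
\[
\E\iint_{E_i\times E_j}\vartheta\big(u(x)^2+s^2\big)X(dx)X(dy)=\E\Big[\vartheta\big(X(E_j)+\hX(E_j)\big)\int_{E_i}u^2dX\Big].
\]
This is at most $C\Dcal+o(1)$ by Lemma~\ref{lem:conc}(ii), and the other term is symmetric. The second claim follows from \eqref{eq:robbins}, Jensen's inequality and $\E\la|u|,X\ra^2\le n\Dcal$.

(iii): For $M=0$ the function $f$ is also smooth in $\lambda$. Argue as in (i) with one derivative in $\lambda$. By \eqref{eq:onepoint},
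\[
\frac{d}{d\lambda}\E[r^2]=\E\int\rho(x)\nabla_x\Vcal\,X(dx)=-\lambda^{-2}\E\la\rho u^2,X\ra .
\]
Hence $\int_3^\infty\Fcal\,(\lambda\log\lambda)^{-1}d\lambda<\infty$, while $\int_3^\infty(\lambda\log\lambda)^{-1}d\lambda=\infty$.
\end{proof}

\section{Evolution of the sampled laws}\label{sec:evo}

\subsection{The generator on samples}

Fix $\xi$. The operator $A\phi=\rho^{-1}\big(B_1(\rho\phi)-\phi B_1\rho\big)$, with domain $\rho^{-1}D$, generates a conservative Feller semigroup $(P_s)$. Indeed, it arises from $B_1$ by conjugating with a positive function and adding a bounded multiplication operator, and $A1=0$. Let $\mathsf P_s$ be the Markov kernel on observations that moves the points of $\Pi$ independently according to $P_s$ and leaves $z$ fixed.

Let $\varphi(\Pi,z)=e^{i\eta\cdot z}\prod_{x\in\Pi}\phi(x)$, with $\phi\in\rho^{-1}D$ and $0<\phi\le1$. Then
\[
F(\mu):=\mathrm E_\mu[\varphi]=\exp\Big(\lambda\la\rho(\phi-1),\mu\ra+i\eta\cdot\la\tg,\mu\ra-\tfrac12|\eta|^2\Big)
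\]
is cylindrical, and $\partial_x$ acts on $F$ as $\lambda\rho(x)\nabla_x+\tg(x)\cdot\partial_z$ acts on $\varphi$. Insert this into \eqref{eq:L}. Use the identities
\[
B_1(\rho(\phi-1))=\rho A\phi+(\phi-1)B_1\rho,\qquad \nabla_x\nabla_x\varphi=(\nabla_x\varphi)(\Pi+\delta_x,z)-\nabla_x\varphi,
\]
and apply Mecke's formula to the first term on the right of the second one. The result is
\begin{equation}\label{eq:intertwine}
(L-V)F(\mu)=\frac{d}{ds}\mathrm E_\mu[\mathsf P_s\varphi]\Big|_{s=0}+\mathrm E_\mu\int\nabla_x\varphi\;J_\mu(dx)+\mathrm E_\mu[\mathsf R_\mu\varphi].
\end{equation}
Here
\[
J_\mu(dx)=\lambda\rho(x)\,b(dx)+\tfrac\lambda2\rho(x)\gamma_\mu(x)\,\Pi(dx)
\]
is the rate of immigration and births, and
\begin{align*}
\mathsf R_\mu\varphi={}&-V(\mu)\varphi+\lambda\int B_1\rho\,\nabla_x\varphi\,\mu(dx)-\frac{\lambda^2}2\int\gamma_\mu\rho^2\,\nabla_x\varphi\,\mu(dx)\\
&+\frac{\lambda^2}2\iint\beta(x,y)\rho(x)\rho(y)\nabla_x\nabla_y\varphi\,\mu(dx)\mu(dy)+\mathsf Z_\mu\varphi,\\
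\mathsf Z_\mu\varphi={}&\big(\la\tg,b\ra+\la B_1\tg,\mu\ra\big)\cdot\partial_z\varphi+\lambda\int\rho\,\mathsf C_\mu\tg\cdot\partial_z\nabla_x\varphi\,\mu(dx)+\frac12\sum_{i,j}\Gamma_\mu(\tg_i,\tg_j)\partial_{z_i}\partial_{z_j}\varphi .
\end{align*}
By Mecke's formula and Gaussian integration by parts,
\begin{equation}\label{eq:theta}
\mathrm E_\mu[\mathsf R_\mu\varphi]=\mathrm E_\mu[\theta_\mu\varphi]
\end{equation}
for every bounded $\varphi$ with two bounded derivatives in $z$. Here $\theta_\mu$ is a function of the observation, and $|\theta_\mu+V(\mu)|$ is bounded by a polynomial in $\Pi(E)$ and $|N|$, uniformly in $\mu\in\Ucal$. The births have no such density in general, because they create double points.

The information in the sample is measured by $\Phi(t,\xi)=\E_{t,\xi}[f^2]$. It vanishes at $t=0$. By Lemma~\ref{lem:conc}(i) it tends to $m_t(h_t^2)$ as $\lambda\to\infty$.

\begin{lemma}\label{lem:chain}
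For every $\xi\in\supp\omega$,
\[
\Phi(T,\xi)\le\int_0^T\E_{t,\xi}\Big[-\mathsf R_X\Vcal+\frac12\Big\la\rho^2\frac{(\pi\nu)^2}{\gamma_{\bX}},\hX\Big\ra\Big]dt .
\]
\end{lemma}

The proof is in Appendix~\ref{app:chain}. The spatial motion does not appear, because it acts on the sample by a Markov kernel that does not depend on the hidden state. The last term bounds the information created by the births.

\subsection{The basic inequality}

Set $W=\tg\cdot\partial_zf=M\,g\cdot\zeta$ and
\[
k_\rho(x,y)=\beta(x,y)\rho(x)\rho(y)+\tfrac12\big(\pi(x,y)\rho(x)^2+\pi(y,x)\rho(y)^2\big).
\]

\begin{proposition}\label{prop:basic}
We have $\int\Phi(T,\xi)\omega(\xi)d\xi\le-\mathcal I+C_1\Fcal+o(1)\,(1+M\|u\|_*)$, where
\[
\mathcal I=\frac12\E\la\gamma_{\hX}\rho^2u^2,X\ra-\frac12\E\Big\la\rho^2\frac{(\pi\nu)^2}{\gamma_{\bX}},\hX\Big\ra+\frac12\Xi(k_\rho)+2\,\E\,\Gamma_X(\rho u,W)+\E\,\Gamma_X(W,W).
\]
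\end{proposition}

\begin{proof}
We integrate Lemma~\ref{lem:chain} against $\omega$ and compute $\E[\mathsf R_X\Vcal]$ term by term.

\emph{Killing and drift.} The killing term is $-\E[Vr^2]=o(1)$. By \eqref{eq:onepoint} the next term equals $-\lambda^{-1}\E\la(B_1\rho)u^2,X\ra\ge-C_1\Fcal$.

\emph{Deaths.} Consider the term containing $\gamma_X=\alpha+\pi X$. By \eqref{eq:onepoint} the part with $\alpha$ gives $\frac12\E\la\alpha\rho^2u^2,X\ra$. The part with $\pi$ is
\[
-\frac{\lambda^2}2\,\E\iint\pi(x,y)\rho(x)^2\,\nabla_x\Vcal\;X(dx)X(dy).
\]
Write $\nabla_x\Vcal=(\nabla_x\Vcal)(\Pi+\delta_y)-\nabla_x\nabla_y\Vcal$. In the first summand, \eqref{eq:mecke} in the variable $y$ replaces $\pi X$ by $\pi\hX$. This does not depend on $X$, so \eqref{eq:onepoint} gives $\frac12\E\la(\pi\hX)\rho^2u^2,X\ra$. The second summand and the term of $\mathsf R_X$ containing $\beta$ add up to $\frac12\Xi(k_\rho)$.

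\emph{The variable $z$.} This completes the proof if $M=0$, so let $M>0$. We have
\begin{gather*}
\partial_z\Vcal=-2r\,\partial_zf,\qquad \tfrac12\partial_{z_i}\partial_{z_j}\Vcal=\partial_{z_i}f\,\partial_{z_j}f-r\,\partial_{z_i}\partial_{z_j}f,\\
\lambda\,\partial_z\nabla_x\Vcal=2u(x)\,\partial_zf-2r(\Pi+\delta_x)\,\partial_zu(x).
\end{gather*}
By \eqref{eq:deriv} and $\|\zeta\|_2\le C_1\|u\|_*$, the first order term of $\mathsf Z_X\Vcal$ contributes $o(1)\|u\|_*$. The terms without a factor $r$ give $2\E\,\Gamma_X(\rho u,W)+\E\,\Gamma_X(W,W)$. With $u^-(x)=u(x)(\Pi-\delta_x)$ and \eqref{eq:mecke}, the remaining terms are
\[
-2\sqrt{M\lambda}\;\E\int r\,\rho\;\mathsf C_Xg\cdot\partial_zu^-\,d\hX\quad\text{and}\quad-M\lambda\sum_{i,j}\E\big[r\,\Gamma_X(g_i,g_j)\,\partial_{z_i}\partial_{z_j}f\big].
\]
Since $\E[r|\Ocal]=0$, we may replace $\mathsf C_X$ by $\mathsf C_X-\mathsf C_{\hX}$ and $\Gamma_X$ by $\Gamma_X-\Gamma_{\hX}$. These differences do not depend on $z$ given $(X,\Pi)$. By Lemma~\ref{lem:conc}(iii) and H\"older's inequality,
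\[
\big\|\la|(\mathsf C_X-\mathsf C_{\hX})g|^2,\hX\ra^{1/2}\big\|_4+\big\|(\Gamma_X-\Gamma_{\hX})(g_i,g_j)\big\|_4=O(\lambda^{-1/2}).
\]
Gaussian integration by parts turns a factor $r\,\partial_{z_i}G$ into $(rN_i+\partial_{z_i}f)\,G$, and $\|rN+\partial_zf\|_4=o(1)$. Moreover $\E\la(u^-)^2,\hX\ra=\|u\|_*^2$ and $\|\partial_zf\|_2=O(\lambda^{-1/2})\|u\|_*$. Hence both terms are $o(1)\|u\|_*$.
\end{proof}

\section{Uniqueness in law}\label{sec:uni}

Existence was noted in Remark~\ref{rem:source}. By Lemma~\ref{lem:loc}(ii), Theorem~\ref{main} follows if every state lies in a set $\Ucal$, not depending on $T$, $\varepsilon$ or the two solutions, for which
\begin{equation}\label{eq:goal}
\liminf_{\lambda\to\infty}\int\Phi(T,\xi)\,\omega(\xi)\,d\xi=0 .
\end{equation}

\subsection{Vanishing branching rates}

In this subsection we assume \ref{A}. Given a Borel partition, write $i\sim j$ if $\inf_{E_i\times E_j}\pi>0$, and let $J_\alpha$ be the set of $j$ with $\inf_{E_j}\alpha>0$.

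\begin{lemma}\label{lem:partition}
There are a finite Borel partition and $c>0$ such that every $j$ satisfies $j\in J_\alpha$ or $j\sim j$, and such that for every signed measure $\sigma$
\begin{equation}\label{eq:nondeg}
c\,|\sigma|(E)^2\le\kappa[\sigma]+\sum_{i\sim j}\sigma^+(E_i)\sigma^-(E_j)+|\sigma|(E)\sum_{j\in J_\alpha}|\sigma|(E_j).
\end{equation}
\end{lemma}

\begin{proof}
The first property holds for all partitions of small mesh, by $\alpha(x)+\pi(x,x)>0$, lower semicontinuity and compactness. Suppose \eqref{eq:nondeg} fails along partitions with mesh tending to zero. Then there are signed measures $\sigma_k$ of total variation one for which the right-hand side, computed with the $k$th partition, tends to zero. Along a subsequence $\sigma_k^\pm\to\mu^\pm$ weakly, and $\kappa[\mu^+-\mu^-]=0$.

If $\pi$ were positive at a point of $\supp\mu^+\times\supp\mu^-$, it would be bounded away from zero near that point, and the first sum would not tend to zero. So $\pi$ vanishes on this set. In the same way $\alpha$ vanishes on both supports. Since $\alpha(x)+\pi(x,x)>0$, the supports are disjoint. Take $\mu=\mu^++\mu^-$ and $w\in C(E)$ with $w=\pm1$ on $\supp\mu^\pm$. Then $\la w^2,\mu\ra=1$ and $\Gamma_\mu(w,w)=0$ by \eqref{eq:split}. This contradicts \ref{A}.
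\end{proof}

We fix this partition. The next lemma is the deterministic core of the argument. Its constant does not deteriorate when the masses of the cells are small or of very different sizes.

\begin{lemma}\label{lem:coercive}
Let $\mu,\hat\mu\in M_+(E)$ with $\mu(E)\le R$, and let $\ell\in(0,1]$. Suppose that for each $j$ the numbers $\mu(E_j)+\ell$ and $\hat\mu(E_j)+\ell$ differ by at most a factor $K$. For a bounded Borel function $u$ put $\nu=u\mu$ and
\[
\Rcal=\Big\la\frac{(\pi\nu)^2}{\gamma_\mu},\hat\mu\Big\ra,\qquad \Ecal=\la\gamma_{\hat\mu}u^2,\mu\ra-\Rcal,\qquad S=\sum_j\mu(E_j)\int_{E_j}u^2d\mu .
\]
Then $\Ecal\ge0$ and
\[
S+\Rcal\le C\big(\Ecal+\kappa[\nu]+\ell\la u^2,\mu\ra\big),
\]
where $C$ depends only on $L$, $R$ and $K$.
\end{lemma}

\begin{proof}
Write $\mu_j=\mu(E_j)$, $G=\ell\la u^2,\mu\ra$ and $H=\Ecal+G$. Note that $|\nu|(E_j)^2\le\mu_j\int_{E_j}u^2d\mu$.

We first bound $\Rcal$. On $E_j$ we have $\gamma_\mu\ge c\mu_j$. A cell with $\mu_j\ge\ell$ therefore contributes at most $C|\nu|(E)^2\le CS$. A cell with $\mu_j<\ell$ has $\hat\mu(E_j)\le2K\ell$. Since $(\pi\nu)^2/\gamma_\mu\le\|\pi\|\la u^2,\mu\ra$, it contributes at most $CG$. Thus $\Rcal\le C(S+G)$, and it remains to bound $S$.

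By the symmetry of $\pi$ and $\gamma_\mu\ge\pi\mu$,
\begin{equation}\label{eq:variance}
\Ecal\ge\la\alpha u^2,\mu\ra+\int\Big(\inf_{v\in\R}\int\pi(x,y)(u(y)-v)^2\mu(dy)\Big)\hat\mu(dx)\ge0 .
\end{equation}
Hence
\begin{equation}\label{eq:alphacell}
|\nu|(E_j)^2\le\mu_j\int_{E_j}u^2d\mu\le CH\qquad\text{if }j\in J_\alpha .
\end{equation}
Using $\mu_i\le K(\hat\mu(E_i)+\ell)$, we also obtain from \eqref{eq:variance}
\begin{equation}\label{eq:linked}
\mu_i\inf_{v\in\R}\int_{E_i\cup E_j}(u-v)^2d\mu\le CH\qquad\text{if }i\sim i\text{ and }i\sim j .
\end{equation}
For $j=i$ the left-hand side equals $\mu_i\int_{E_i}u^2d\mu-\nu(E_i)^2$. Together with \eqref{eq:alphacell} this gives
\begin{equation}\label{eq:Sbound}
S\le C\big(H+|\nu|(E)^2\big).
\end{equation}

Next we claim that $\min\{\nu^+(E_i),\nu^-(E_j)\}^2\le CH$ whenever $i\sim j$. If $i$ or $j$ lies in $J_\alpha$, this is \eqref{eq:alphacell}. Otherwise $i\sim i$ and $j\sim j$. Distinguishing the cases $v\le0$ and $v\ge0$, we see that
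\[
\inf_v\int_{E_i\cup E_j}(u-v)^2d\mu\ge\min\Big\{\int_{E_i}(u^+)^2d\mu,\int_{E_j}(u^-)^2d\mu\Big\}\ge\frac{\min\{\nu^+(E_i),\nu^-(E_j)\}^2}{\max\{\mu_i,\mu_j\}}.
\]
The claim follows from \eqref{eq:linked}, applied with the heavier of the two cells in the role of $E_i$.

Now \eqref{eq:nondeg} yields $c|\nu|(E)^2\le\kappa[\nu]+C|\nu|(E)\sqrt H$. Thus $|\nu|(E)^2\le C(\kappa[\nu]+H)$, and we conclude by \eqref{eq:Sbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} under \ref{A}]
Let $\Ucal=\{\mu:\mu(E)<R\}$ with $R$ arbitrary, and take $M=0$ and $\rho_0=1$. Let $\delta\in(0,\frac12)$. Since $\kappa$ is continuous and $D$ is dense, there are $g\in D^d$ and a kernel $k^0$ as in Lemma~\ref{lem:pair}(i) with $\|\kappa-k^0\|\le\delta$. Choose the support of $\omega$ so small that $|\rho^2-1|\le\delta$. Then $|k_\rho-k^0|\le C\delta$, and Lemma~\ref{lem:pair} gives
\[
\tfrac12\Xi(k_\rho)\ge\E\,\kappa[\nu]-C\delta\Dcal-o(1).
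\]

Define $\Rcal$, $\Ecal$ and $S$ as in Lemma~\ref{lem:coercive}, with $\mu=\bX$ and $\hat\mu=\hX$. The notation $\nu$ is consistent by \eqref{eq:robbins}. As $u$ and $\hX$ are $\Ocal$-measurable, $\E\la\gamma_{\hX}u^2,X\ra=\E[\Ecal+\Rcal]$. Since $W=0$,
\[
\mathcal I\ge\frac{1-\delta}2\E[\Ecal]+\E\,\kappa[\nu]-C\delta\big(\E[\Rcal]+\Dcal\big)-o(1).
\]
By Lemma~\ref{lem:conc}(ii) we may replace the factor $X(E_j)+\ell$ in $\Dcal$ by $C(\bX(E_j)+\ell)$, so that $\Dcal\le C\E[S]+C\Fcal+o(1)$. Lemmas~\ref{lem:conc}(ii) and~\ref{lem:coercive} now give
\[
\E[\Rcal]+\Dcal\le C\,\E\big[\Ecal+\kappa[\nu]\big]+C\Fcal+o(1).
\]
The constants $C$ do not depend on $\delta$, and $\Ecal$ and $\kappa[\nu]$ are non-negative. For small $\delta$ we therefore have $\mathcal I\ge-C\Fcal-o(1)$. By Proposition~\ref{prop:basic},
\[
\int\Phi(T,\xi)\,\omega(\xi)\,d\xi\le C_1\Fcal+o(1),
\]
and \eqref{eq:goal} follows from Lemma~\ref{lem:pair}(iii).
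\end{proof}

\subsection{Positive branching rates}

For general kernels the births can create more information than the deaths destroy. The excess lies essentially in finitely many directions, and we compensate it by taking $M$ large.

\begin{proof}[Proof of Theorem~\ref{main} under \ref{B}]
Here $\pi$ and $\beta$ are continuous. Let $a=\min\alpha>0$, fix $\mu_0\in M_+(E)$, and put $R=\mu_0(E)+1$. We use the trivial partition, so that $\Dcal\le C\|u\|_*^2$. For small $\delta>0$ we make the following choices in turn.
\begin{itemize}
\item Take $\rho_0\in D$ with $\|\rho_0-1/\gamma_{\mu_0}\|\le\delta$.
\item Take $g\in D^d$ and kernels $k^0,\pi^0,\beta^0$ in the span of the functions $g_i(x)g_j(y)$ that are uniformly within $\delta$ of $k_{\rho_0}(x,y)$, $\pi(x,y)$ and $\rho_0(x)\beta(x,y)$, respectively.
\item Take $\omega$ such that $\|\rho-\rho_0\|\le\delta$ on its support.
\item Take $\Ucal\ni\mu_0$ such that $\mu(E)\le R$ and $\|\gamma_\mu-\gamma_{\mu_0}\|\le\delta$ for $\mu\in\Ucal$.
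\end{itemize}
The bounds for $\rho$ do not depend on $\delta$, and $|\rho\gamma_X-1|\le C\delta$. We estimate the terms of $\mathcal I$.

The first is at least $c\|u\|_*^2$. For the second, use $\gamma_{\bX}\ge a$, Lemma~\ref{lem:conc}(ii) and $\|\pi\nu\|\le\delta|\nu|(E)+C_1|\zeta|$. For the third, use Lemma~\ref{lem:pair} and $|k^0[\nu]|\le C_1|\zeta|^2$. Together, these two terms are at least
\[
-C\delta\|u\|_*^2-C_1\|\zeta\|_2^2-o(1).
\]
By Definition~\ref{def:adm}(iv), the last term is at least $a\|W\|_*^2$.

It remains to consider the cross term. Up to an error of at most $C\delta\|u\|_*\|W\|_*$,
\[
\E\,\Gamma_X(\rho u,W)=\E\la uW,X\ra+\sum_{i,j}\beta^0_{ij}\,\E\big[\la g_iu,X\ra\la g_jW,X\ra\big].
\]
By \eqref{eq:robbins}, $\E\la uW,X\ra=\E\la W,\nu\ra=M\|\zeta\|_2^2$. By \eqref{eq:deriv} and Lemma~\ref{lem:conc}(i), $\|\zeta\|_4=o(\sqrt\lambda)$. Lemma~\ref{lem:conc}(iii) then shows that $\|\la g_jW,X-\hX\ra\|_2=o(1)$. We may therefore replace $\la g_jW,X\ra$ by the $\Ocal$-measurable variable $\la g_jW,\hX\ra$, condition on $\Ocal$, and undo the replacement. This gives
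\[
\E\big[\la g_iu,X\ra\la g_jW,X\ra\big]=\E\big[\zeta_i\la g_jW,X\ra\big]+o(1)\|u\|_*,
\]
and the expectation on the right is bounded in modulus by $C_1\|\zeta\|_2\|W\|_*$.

Young's inequality absorbs the factors $\|W\|_*$ into $a\|W\|_*^2$. Proposition~\ref{prop:basic} now yields
\[
\int\Phi(T,\xi)\omega(\xi)d\xi\le-(c-C\delta-C_1\ell)\|u\|_*^2-(2M-C_1)\|\zeta\|_2^2+o(1)(1+\|u\|_*).
\]
Choose $\delta$ with $C\delta\le c/2$, and then $M=C_1$. The right-hand side is then at most $o(1)$, which proves \eqref{eq:goal}.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Positive semidefinite kernels}

\begin{corollary}\label{cor:psd}
Let $b,B_1,\alpha$ be as in Definition~\ref{def:adm}. Let $\pi\ge0$ and $\beta$ be continuous positive semidefinite kernels, and suppose that $\alpha(x)+\pi(x,x)>0$ for all $x$. Then the martingale problem for $L$ is well-posed.
\end{corollary}

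\begin{proof}
The parameters are admissible, and $\kappa=\pi+\beta$ is positive semidefinite. Since $\gamma_\mu>0$ on $\supp\mu$, we have $\Gamma_\mu(w,w)\ge\la\gamma_\mu w^2,\mu\ra>0$ whenever $\la w^2,\mu\ra>0$. Thus \ref{A} holds.
\end{proof}

\begin{example}
Let $E$ be a torus and $\pi(x,y)=k(x-y)$, where $k\ge0$ is continuous, positive definite, not identically zero, and has small support. Take $\alpha=0$ and $\beta=0$. We obtain uniqueness for the superprocess with branching rate $k*X_t$, for any Feller motion and any immigration measure. The rate vanishes away from the population and tends to zero with the local mass.
\end{example}

\subsection{Weighted resampling in a random environment}

Let $\pi$ be any symmetric kernel as in Definition~\ref{def:adm}(iii) with $\pi(x,x)>0$. Let $\kappa$ be a continuous symmetric kernel with $\kappa[\nu]>0$ for all signed measures $\nu\ne0$, and put $\beta=\kappa-\pi$. By \eqref{eq:split}, condition \ref{A} holds for every $\alpha\ge0$. For $\alpha=0$ the process combines Fleming--Viot resampling at rate $\pi$ with multiplicative noise of covariance $\kappa$. Without this noise, and with a drift that preserves the mass, one is in the compact setting of \cite{CLS}.

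\subsection{Measure-valued Pearson diffusions}

The processes with both an affine and a quadratic part in the covariance are described in \cite[Section 7.3]{CGDS} as measure-valued analogs of Fisher--Snedecor diffusions. By \ref{B}, all of them with $\alpha>0$ and continuous kernels are unique in law. For continuous $\pi$ and $\alpha>0$, the conditions for existence in \cite[Theorem 5.11]{CGDS} thus already imply well-posedness. In all cases of Theorem~\ref{main}, the solutions form a strong Markov family by \cite[Theorem 4.4.2]{EK}.

\begin{remark}\label{rem:open}
The restrictions in \ref{A} reflect a limit of the method. For $\rho=1$ and $M=0$, the leading part of $\mathcal I$ is the quadratic form
\[
\frac12\la\gamma_\mu u^2,\mu\ra-\frac12\Big\la\frac{(\pi(u\mu))^2}{\gamma_\mu},\mu\Big\ra+\kappa[u\mu].
\]
It can be negative. For two mutually catalytic types of unit mass and $u=(1,-1)$ it equals $-2$. Our compensation through $z$ needs a lower bound on the branching rate. We do not know whether uniqueness holds for all admissible parameters.
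\end{remark}

\appendix

\section{Localization}\label{app:loc}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
(i): On $[0,\tau)$, the drift and the quadratic variation of $\log\psi(X_t)$ have densities bounded by a constant times $\psi(X_t)^{-2}$. On $\{0<\tau<\infty\}$ we have $\log\psi(X_t)\to-\infty$ as $t\uparrow\tau$. Hence $\int_0^\tau\psi(X_s)^{-2}ds=\infty$ almost surely on this event. It follows that $Z_t=e^{-\int_0^tV(X_s)ds}1_{\{t<\tau\}}$ is absolutely continuous, with $dZ_t=-V(X_t)Z_tdt$. This gives the bound on $\int p_t(V)dt$.

The semimartingale decomposition of $\la g,X_t\ra$ extends to time-dependent $g_t$ by piecewise linear approximation. The forward equation then follows from It\^o's formula for $Z_tF_t(X_t)$. The local martingale that appears is a martingale, because the mass is bounded before $\tau$.

(ii): Letting $\varepsilon\to0$ shows that the initial law determines the measures $\mathrm P(X_t\in\cdot\,,\,t<\tau)$. Let $P$ and $Q$ be two solution laws on $C(\R_+,M_+(E))$ that agree up to a bounded stopping time $\sigma$. Let $\sigma'$ be the first time after $\sigma$ at which the path is outside $\Ucal$.

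Weight $P$ and $Q$ by the same bounded non-negative function of the path up to $\sigma$, and shift time by $\sigma$. After normalization this gives two solutions with the same initial law. Apply this successively at the times $\sigma,\sigma+t_1,\dots,\sigma+t_{k-1}$, with weights that vanish unless $\sigma'$ is later than the current time. We find that $P$ and $Q$ give the same expectation to
\[
G\,F_1(X_{\sigma+t_1})\cdots F_k(X_{\sigma+t_k})\,1_{\{\sigma+t_k<\sigma'\}}
\]
for all bounded $F_i$ and all bounded functions $G$ of the path up to $\sigma$. By continuity of the paths, $P$ and $Q$ agree up to $\sigma'$.

Finally, cover $M_+(E)$ by a sequence $\Ucal_1,\Ucal_2,\dots$ of such sets in which each set occurs infinitely often. Put $\sigma_0=0$, and let $\sigma_k$ be the minimum of $k$ and the first time after $\sigma_{k-1}$ at which the path is outside $\Ucal_k$. By continuity $\sigma_k\to\infty$. By induction $P$ and $Q$ agree up to each $\sigma_k$, so $P=Q$.
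\end{proof}

\section{The chain rule inequality}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We drop $\xi$ from the notation and write $f_t$ for $f$ at time $t$.

\emph{Step 1: mild equation.} Let $\varphi$ be a product function as in \eqref{eq:intertwine}. Then so is $\varphi_v=\mathsf P_{t-v}\varphi$. Apply Lemma~\ref{lem:loc}(i) to $F_v(\mu)=\mathrm E_\mu[\varphi_v]$. By \eqref{eq:intertwine} and \eqref{eq:theta},
\begin{equation}\label{eq:mild}
\E_t[Y\varphi]-\E_s[Y\varphi_s]=\int_s^t\E_v\Big[Y\Big(\theta_X\varphi_v+\int\nabla_x\varphi_v\,J_X(dx)\Big)\Big]dv,
\end{equation}
both for $Y=1$ and for $Y=h$. Each side is a finite signed measure applied to $\varphi$, and the product functions determine such measures. Hence \eqref{eq:mild} holds for all bounded Borel $\varphi$.

\emph{Step 2: time discretization.} Take a partition $0=t_0<\dots<t_k=T$. For $v\in[t_{i-1},t_i]$ put $\varphi_v=\mathsf P_{t_i-v}f_{t_i}$ and $\chi_v=\mathsf P_{t_i-v}(f_{t_i}^2)\ge\varphi_v^2$. Then
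\[
\E_v[2h\varphi_v-\chi_v]=\Phi(v)-\epsilon(v),\qquad \epsilon(v)=\E_v\big[(\varphi_v-f_v)^2+\chi_v-\varphi_v^2\big]\ge0 .
\]
By \eqref{eq:mild},
\begin{equation}\label{eq:step}
\Phi(t_i)-\Phi(v)+\epsilon(v)=\int_v^{t_i}H(s)\,ds,
\end{equation}
where
\[
H(s)=\E_s\Big[\theta_X(2h\varphi_s-\chi_s)+\int\nabla_x(2h\varphi_s-\chi_s)\,J_X(dx)\Big].
\]
We have $|H(s)|\le\eta(s):=\E_s[3|\theta_X|+6J_X(E)]$. The function $\eta$ is integrable and does not depend on the partition.

Since the partition is arbitrary, \eqref{eq:step} shows that $\Psi(v)=\Phi(v)-\int_0^v\eta$ is non-increasing. It also shows that
\[
\epsilon(v)\le\Psi(t_{i-1})-\Psi(t_i)\qquad\text{for }v\in[t_{i-1},t_i].
\]
Hence $\int_0^T\epsilon(v)dv$ is at most $\Psi(0)-\Psi(T)$ times the mesh. As the mesh tends to zero, $\varphi_v\to f_v$ and $\chi_v\to f_v^2$ in measure with respect to $\E_v\,dv$.

\emph{Step 3: immigration and births.} We cannot pass to the limit in the values at $\Pi+\delta_x$, so we bound them by their maximum. Write $\varphi_s(\Pi+\delta_x,z)=f_s+y$, where $y$ depends on $x$ and the observation. Then
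\[
(2h\varphi_s-\chi_s)(\Pi+\delta_x,z)\le2hf_s-f_s^2+2ry-y^2 .
\]
Against the immigration part of $J_X$, the term $2ry-y^2$ has a non-positive integral, because $\E[r|\Ocal]=0$. For the births we have, for $x\in\Pi$,
\[
\E\big[\gamma_X(x)(2ry-y^2)\,\big|\,\Ocal\big]=\frac{2y}\lambda\,\pi\nu(x)-y^2\gamma_{\bX}(x)\le\frac{(\pi\nu)(x)^2}{\lambda^2\gamma_{\bX}(x)}.
\]
Their contribution is therefore at most $\frac12\E_s\la\rho^2(\pi\nu)^2/\gamma_{\bX},\hX\ra$.

\emph{Step 4: conclusion.} Sum \eqref{eq:step} with $v=t_{i-1}$ and use $\Phi(0)=0$. This gives $\Phi(T)\le\int_0^TH(s)ds$. Insert the bound of Step 3 and let the mesh tend to zero. By Step 2 and dominated convergence,
\[
\Phi(T)\le\int_0^T\E_s\Big[\theta_X(2hf-f^2)+\frac12\Big\la\rho^2\frac{(\pi\nu)^2}{\gamma_{\bX}},\hX\Big\ra\Big]ds .
\]
Finally $2hf-f^2=h^2-\Vcal$. By \eqref{eq:theta}, $\mathrm E_\mu[\theta_\mu]=-V(\mu)\le0$ and $\E_s[\theta_X\Vcal]=\E_s[\mathsf R_X\Vcal]$. This proves the lemma.
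\end{proof}

\end{document}
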